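\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
\def\fsl{\mathfrak{sl}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\pr{\noindent{\bf Proof.}\quad}
\def\fin{\hfill$\square$\medskip}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[True deformations of bounded weight of $\fm_0$]
{True deformations of bounded weight of the infinite dimensional filiform Lie
algebra $\fm_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Filiform Lie algebra, deformation, Witt algebra, elliptic curve}
\subjclass[2020]{17B65, 17B56, 17B66}

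\begin{abstract}
Let $\fm_0$ be the complex Lie algebra with basis $e_1,e_2,\ldots$ and brackets
$[e_1,e_i]=e_{i+1}$, $i\geq 2$. We study its true deformations without assuming
homogeneity: infinitely many weights of both signs may occur together, provided
they are bounded above. We prove that such a deformation has an abelian ideal of
finite codimension, or is a subalgebra of finite codimension of
$\C[s]\partial_s$, or is the Lie algebra of vector fields on a once punctured
elliptic curve. We list all deformations of the last two kinds. Their number
grows at least exponentially with the top weight, and the elliptic ones are the
only simple deformations.
\end{abstract}
\maketitle

\section*{Introduction}

The filiform Lie algebra $\fm_0$ has a basis $e_i$, $i\geq 1$, whose only
non-zero brackets are $[e_1,e_i]=-[e_i,e_1]=e_{i+1}$, $i\geq 2$. By results of
Fialowski \cite{Fia1} and of Shalev and Zelmanov \cite{SZ}, its homogeneous
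deformations of weight zero are a solvable algebra $\fm_2$ and the positive part
$L_1$ of the Witt algebra.

Fialowski and Wagemann \cite{FW} showed that $H^2(\fm_0,\fm_0)$ is infinite
dimensional in every weight, and asked which classes integrate to \emph{true}
deformations. They treated the homogeneous deformations of weight $l\leq 1$,
constructed two in each weight $l\geq 2$, and left open whether there are more.
Millionshchikov \cite{Mil} wrote down the obstruction equations in non-negative
weights. Barron, Kerner and Tvalavadze \cite{BKT} state the conjecture that
there are only two homogeneous deformations in each positive weight, and prove
it for $l=1$.

Homogeneous deformations are only part of the problem, because the obstructions
couple different weights. For the Witt algebra and for $L_1$, inhomogeneous
deformations are known to lead to vector fields on curves, by work of Fialowski
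\cite{Fia2} and of Fialowski and Schlichenmaier \cite{FS}. In this article we
treat all weights of $\fm_0$ at once. We work over $\C$.

A \emph{true deformation of bounded weight} of $\fm_0$ is a Lie algebra $\fg$
with basis $e_i$, $i\geq1$, such that, for some $l\in\Z$,
\begin{equation}\label{def}
[e_1,e_i]=e_{i+1},\qquad [e_i,e_j]\in\langle e_k : k\leq i+j+l\rangle
\qquad (i,j\geq 2).
\end{equation}
The least such $l$ is the \emph{top weight}. The first condition is the usual
normalization by coboundaries. No lower bound is imposed on the weights. Each
such $\fg$ is a member of a polynomial family with special member $\fm_0$, see
{\bf 1.1}.

Put $W=\C[s]\partial_s$ and
$\fsl_2=\langle\partial_s,s\partial_s,s^2\partial_s\rangle$. Our main result is
the following.

\begin{theo}\label{main}
Let $\fg$ be a true deformation of bounded weight of $\fm_0$. Exactly one of the
following holds.
\begin{itemize}
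\item[(A)] $\fg$ has an abelian ideal of finite codimension. This ideal can be
identified with $\C[x]$ so that $e_1$ acts as $x$ and $\fg$ acts by
differential-difference operators with polynomial coefficients.
\item[(B)] $\fg$ is isomorphic to a subalgebra $\fh\subset W$ of finite
codimension with $\fh\cap\fsl_2=\C X$. Here $X$ is the image of $e_1$, and its
coefficient has degree exactly two.
\item[(C)] $\fg$ is isomorphic to the Lie algebra of regular vector fields on
$E\setminus\{0\}$, where $E$ is an elliptic curve, and $e_1$ is an invariant
vector field.
\end{itemize}
Conversely, all the algebras in {\rm (B)} and {\rm (C)} are true deformations of
bounded weight of $\fm_0$. The top weight is $\dim(W/\fh)-2\geq0$ in case
{\rm (B)}, and $1$ in case {\rm (C)}.
\end{theo}

The algebras of type (B) are listed in Proposition \ref{list}. Sorting by weight
gives

\begin{theo}\label{second}
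For true deformations of bounded weight of $\fm_0$ the following hold.
\begin{itemize}
\item[(1)] Those of negative top weight are of type {\rm (A)}.
\item[(2)] In top weight $l\geq 0$, the number of isomorphism classes of type
{\rm (B)} is finite and at least the Fibonacci number $\Phi_{l+2}$, where
$\Phi_1=\Phi_2=1$.
\item[(3)] The simple ones are exactly those of type {\rm (C)}.
\item[(4)] Up to a scalar, there are exactly two non-zero homogeneous ones in
each weight $l\geq 0$, namely those constructed in \cite{FW}.
\end{itemize}
\end{theo}

Two things are not done here. In case (A) we do not list the finite dimensional
quotients which occur. And we say nothing about deformations whose weights,
after normalization, are unbounded above.

In section 1 we represent $\fg$ by difference operators, using its action on
$e_k$ for $k\to\infty$. In section 2 we solve the equations for a leading
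coefficient of these operators. If some coefficient is not a polynomial in $k$,
section 3 embeds $\fg$ into formal vector fields, and section 4 finds the curve.
The polynomial case is treated in section 5. Section 6 contains the list and the
proof of Theorem \ref{second}.

Several tools come from elsewhere. The study of poles in section 2 is in the
spirit of singularity confinement \cite{GRP}. The recovery of functions from
alternating products of vector fields is taken from the theory of identities of
$W$, see \cite{Raz}. The centralizer argument in section 5 is Schur's
\cite{Sch}.

\section{Deformations and difference operators}

\pt{1.1} Write $X=e_1$ and $Y_i=e_{i+2}$ for $i\geq 0$. We identify
$V=\langle Y_0,Y_1,\ldots\rangle$ with $\C[x]$ by $Y_i=x^i$, so that $\ad X$ is
multiplication by $x$. Then
$$[Y_i,Y_j]=\sum_{m\leq l+2}a^{(m)}_{ij}Y_{i+j+m}+c_{ij}X,$$
where $a^{(m)}_{ij}=0$ if $i+j+m<0$. The coefficients $a^{(m)}$ belong to the
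weight $m-2$. The degree of an element of $\fg$ means the degree of its
component in $V$.

Replacing $Y_i$ by $tY_i$ multiplies $a^{(m)}_{ij}$ by $t$ and $c_{ij}$ by
$t^2$. This gives a family of Lie brackets $[\ ,\ ]_0+t\omega_1+t^2\omega_2$
which is $\fm_0$ for $t=0$ and is isomorphic to $\fg$ for $t\neq0$. Conversely,
any formal deformation satisfies the first condition of (\ref{def}) after
redefining $e_{i+1}$ recursively as $[e_1,e_i]$.

\pt{1.2} Since $\ad X$ is a derivation, each antisymmetric array $a=a^{(m)}$
satisfies
\begin{equation}\label{pascal}
a_{ij}=a_{i+1,j}+a_{i,j+1}.
\end{equation}
Equivalently, $a_{ij}=\mu(u^i(1-u)^j)$ for a linear form $\mu$ on $\C[u]$. For
a sequence $g$ put $\Delta g(\theta)=g(\theta)-g(\theta+1)$. With
$h_m(\theta)=a^{(m)}_{0\theta}$ we have $a^{(m)}_{i\theta}=\Delta^ih_m(\theta)$.

\pt{1.3} Consider formal series $\sum_{m\leq m_0}x^mg_m$, where the $g_m$ are
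germs at $+\infty$ of complex sequences. They form an associative algebra under
the rule $g(\theta)x^m=x^mg(\theta+m)$. One should think of $x^mg$ as the
operator $x^k\mapsto g(k)x^{k+m}$. We have
\begin{equation}\label{comm}
[x^mg,x^{n}h]=x^{m+n}\bigl(g(\theta+n)h(\theta)-h(\theta+m)g(\theta)\bigr),
\end{equation}
and in particular $[x,x^mg]=x^{m+1}\Delta g$. Define
$$\rho(X)=x,\qquad \rho(Y_i)=\sum_m x^{i+m}\Delta^ih_m .$$
Then $\rho$ is a homomorphism of Lie algebras. Indeed, the coefficient of $x^n$
in $\rho(v)$ is the germ, in $k$, of the coefficient of $Y_{k+n}$ in $[v,Y_k]$.
Each $\ad v$ raises degrees by a bounded amount. So for fixed $n$ and large $k$,
the coefficient of $Y_{k+n}$ in $[v,[v',Y_k]]$ involves only intermediate terms
$Y_t$ with $t-k$ bounded, and it is given by the product $\rho(v)\rho(v')$.

\pt{1.4} Let $\cO$ be the ring of rational functions of $\theta$ which are
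bounded at infinity. Let $\cR$ be the ring of germs having an asymptotic
expansion which is a finite sum of series
$\theta^\alpha(\log\theta)^e\varphi(1/\theta)$, with $\alpha\in\C$,
$e\in\N=\{0,1,\ldots\}$ and $\varphi$ a formal power series. The expansion is
unique and is compatible with products and shifts. By the Euler--Maclaurin
formula, $\Delta g\in\cR$ implies $g\in\cR$.

We use the following classical fact on regular singular difference equations,
see \cite{Bir,Nor,PS}. \emph{If $A$ is a square matrix over $\cO$, the system}
\begin{equation}\label{reg}
y(\theta+1)=\bigl(1+A(\theta)/\theta\bigr)\,y(\theta)
\end{equation}
\emph{has a fundamental matrix which, together with its inverse, has entries in
$\cR$.} By variation of constants, all solutions still have entries in $\cR$ if
a vector over $\cR$ is added to the right hand side.

\begin{lem}\label{flat}
Let $y$ solve {\rm (\ref{reg})} and let $\lambda$ be a row vector over
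$\C(\theta)$. If the expansion of $\lambda y$ is zero, then the germ $\lambda y$
is zero.
\end{lem}

\pr The row vectors $\lambda$ for which $\lambda y$ has zero expansion form a
$\C(\theta)$-space $U$. It is stable under
$T\lambda=\lambda(\theta+1)(1+A/\theta)$. Let $U_0$ be the free $\cO$-module of
vectors in $U$ with entries in $\cO$. Then $(T-1)U_0\subset\theta^{-1}U_0$. So
for a basis $(\lambda_i)$ of $U_0$, the vector $(\lambda_iy)$ satisfies a system
of the form (\ref{reg}). A non-zero germ of solution of such a system is bounded
below in norm by a power of $\theta$. Hence $(\lambda_iy)=0$.\fin

\pt{1.5} The \emph{order} of a term $x^m\theta^\alpha(\log\theta)^e$ is the pair
$(\gamma,e)$, where $\gamma=m+\alpha$. We compare orders lexicographically by
$(\mathrm{Re}\,\gamma,\mathrm{Im}\,\gamma,e)$. Every non-zero expansion has a
leading term. If $g$ and $h$ have leading terms $\theta^\alpha(\log\theta)^e$
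and $\theta^{\beta}(\log\theta)^{e'}$, then (\ref{comm}) gives
\begin{equation}\label{poisson}
[x^mg,x^nh]=x^{m+n}\bigl((\alpha n-\beta m)\,
\theta^{\alpha+\beta-1}(\log\theta)^{e+e'}+\text{lower terms}\bigr).
\end{equation}
Thus the bracket of terms of orders $(\gamma,e)$ and $(\gamma',e')$ has order
at most $(\gamma+\gamma'-1,e+e')$.

\section{The homogeneous equations}

In this section $(a_{ij})_{i,j\geq q}$ is an antisymmetric complex array which
satisfies (\ref{pascal}) and has zero Massey square:
\begin{equation}\label{jac}
a_{jk}a_{i,j+k}+a_{ki}a_{j,k+i}+a_{ij}a_{k,i+j}=0\qquad(i,j,k\geq q).
\end{equation}

\begin{prop}\label{hom}
There is $c\in\C$ such that, for all large $i$ and $j$,
\begin{equation}\label{witt}
a_{ij}=c\,(j-i)\frac{(i-2)!\,(j-2)!}{(i+j-2)!}.
\end{equation}
\end{prop}

We are free to increase $q$, and we assume $q\geq3$. For any sequence $F$ put
$F_i=\Delta^{i-q}F$, $i\geq q$. Thus $F_i(p)$ involves the values of $F$ at
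$p,\ldots,p+i-q$.

\pt{2.1} A \emph{module} is a sequence $F$, defined on a right half-line of
$\Z$ or on $\Z$, with values in an extension field of $\C$, such that
\begin{equation}\label{mod}
F_j(p)F_i(p+j)-F_i(p)F_j(p+i)=a_{ij}F_{i+j}(p)
\end{equation}
for all $i,j\geq q$ and all $p$. By (\ref{jac}), $f(p)=a_{qp}$ is a module, with
$f_i(p)=a_{ip}$. Translates of modules are modules. If $F$ is a module on $\Z$,
so is its dual $F^*(p)=(-1)^{q+1}F(-p)$, because
$F^*_i(p)=(-1)^{i+1}F_i(q-i-p)$.

We say that \emph{condition} (R) holds if, over some extension field of $\C$,
there are a sequence $N$ defined for large integers and polynomials
$P_0,P_1,P_2$ of degrees exactly $0,1,2$ such that
\begin{equation}\label{R}
P_r(j)N_i(j-r)-P_r(i)N_j(i-r)=a_{ij}P_r(i+j)\qquad(r=0,1,2)
\end{equation}
for all large $i$ and $j$.

\begin{lem}\label{lemR}
If {\rm (R)} holds, then Proposition \ref{hom} is true.
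\end{lem}

\pr The data of (R) generate a countable extension of the countable field
$\mathbb{Q}(a_{ij})$. We embed it into $\C$ over that field. Fix a large $I$ and
put $n(j)=N_I(j)$ and $m(j)=N_j(I-2)$. Then $N_j(I-1)=\Delta m(j)$ and
$N_j(I)=\Delta^2m(j)$. Dividing (\ref{R}) by $P_r(I+j)$ gives
\begin{align*}
f_I(j)&=n(j)-\Delta^2m(j)\\
&=\alpha_1(j)\,n(j-1)-\beta_1(j)\,\Delta m(j)\\
&=\alpha_2(j)\,n(j-2)-\beta_2(j)\,m(j),
\end{align*}
with rational functions $\alpha_r=1+O(1/j)$ and $\beta_r=O(j^{-r})$.

Let $y(j)=(n(j-2),\Delta m(j),m(j)/j)$. By the last two lines,
$n(j-1)-n(j-2)$ is a combination of the entries of $y(j)$ with coefficients in
$j^{-1}\cO$. The same is clear for $m(j+1)/(j+1)-m(j)/j$. By the first two
lines, $\Delta^2m(j)$ is such a combination of the entries of $y(j)$ and
$y(j+1)$. Solving for $y(j+1)$, we see that $y$ satisfies a system (\ref{reg}).
By the third line, every $f_i$ with $i\geq I$ is a linear form in $y$ with
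rational coefficients. So it lies in $\cR$.

If some $f_i$ is eventually zero, then (\ref{witt}) holds with $c=0$. Otherwise
all these $f_i$ have non-zero expansions, by Lemma \ref{flat}. For large $i$ all
their exponents have negative real part, so $\Delta$ does not kill the leading
term. Hence, for large $i$, the leading term of $f_i$ is
$\kappa_i\theta^{\gamma-i}(\log\theta)^e$, with $\gamma$ and $e$ fixed and
$\kappa_{i+1}=(i-\gamma)\kappa_i\neq0$.

Now $[x^if_i,x^jf_j]=a_{ij}x^{i+j}f_{i+j}$. By (\ref{poisson}), the left hand
side has order at most $(2\gamma-1,2e)$, and its coefficient in that order is
$\gamma(j-i)\kappa_i\kappa_j$. This excludes $(\gamma,e)>(1,0)$. If
$(\gamma,e)<(1,0)$, it forces $a_{ij}=0$ for all large $i,j$. If
$(\gamma,e)=(1,0)$, then $a_{ij}=(j-i)\kappa_i\kappa_j/\kappa_{i+j}$ and
$\kappa_i=c\,(i-2)!$.\fin

\pt{2.2} We now show that a module with an isolated group of poles yields (R).
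In {\bf 2.2} and {\bf 2.3}, valuations are trivial on $\C$ and are written
multiplicatively.

\begin{lem}\label{poles}
Let $F$ be a module on $\N$ over a valued field, and let $m\geq1$ be such that
$|F(p)|\leq m$ for $0\leq p<q$. Then $|F(p)|\leq m$ for all large $p$. If $m=1$
and $|F(p)|>1$ for some $p$, then {\rm (R)} holds.
\end{lem}

\pr We may assume that there is a first position $t\geq q$ with $|F(t)|>m$. Put
$M_P=\max_{p\leq P}|F(p)|$ and $M=M_{t+q-1}$. We show by induction that
$|F(P)|<M$ for $P\geq t+q$.

Put $n=P-q\geq t$. For $0\leq p<q$, equation (\ref{mod}) with $i=q$ and $j=P-p$
gives
\begin{equation}\label{est}
|\Delta^{n-p}F(p)|\,|F(P)|\leq mM_P .
\end{equation}
By induction, the set $J$ of positions $k\leq n$ with $|F(k)|=M_n$ lies in
$[t,t+q-1]$. Divide
$$\Delta^{n-p}F(p)=\sum_{k=p}^n(-1)^{k-p}\frac{(n-p)!}{(k-p)!\,(n-k)!}F(k)$$
by an element of value $M_n$ and pass to the residue field. Up to a non-zero
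factor depending on $p$, the result is
$$\sum_{k\in J}c_k\frac{(t+q-1-p)!}{(k-p)!},$$
with $c_k\neq0$ independent of $p$. The summands are polynomials in $p$ of
distinct degrees less than $q$. So the sum is non-zero for some $p$ with
$0\leq p<q$, and (\ref{est}) gives $M_n|F(P)|\leq mM_P$. Since $M_n>m$, we get
$|F(P)|<M_P$. Hence $M_P=M$, which completes the induction. For
$P\geq t+2q-1$ we have $M_n=M$, and therefore $|F(P)|\leq m$.

Now let $m=1$. Translate so that $0$ is the last position where $|F|=M$. The
positions $-1$ and $-2$ exist, since $t\geq3$. Let $b(p)$ be the residue of
$F(p)/F(0)$, and for large $p$ let $N(p)$ be the residue of $F(p)$. As
$b(0)\neq0$ and $b(p)=0$ for $p>0$,
\begin{equation}\label{Pr}
P_r(j):=b_j(-r)=\sum_{k=0}^r(-1)^k\binom{j-q}{k}b(k-r)
\end{equation}
is a polynomial in $j$ of degree $r$. Dividing (\ref{mod}) at $p=-r$ by $F(0)$
and taking residues gives (\ref{R}).\fin

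\pt{2.3} It remains to treat the case where (R) fails.

\begin{lem}\label{recur}
If {\rm (R)} fails, then $f$ satisfies a non-trivial linear recurrence with
constant coefficients.
\end{lem}

\pr We first claim that there is $L\geq q$ such that a module on $\N$, over any
field, is determined by its first $L$ values. Otherwise there are pairs of
modules which agree on arbitrarily long initial segments and then differ.
Translate the first difference to $0$, take an ultraproduct and pass to the
duals. We obtain modules $F,F'$ on $\Z$ which agree for $p>0$ and differ at
$0$. Subtract their equations (\ref{mod}) at $p=-r$. This gives (\ref{R}), with
$N=F$ and with $P_r$ defined by (\ref{Pr}) for $b=F-F'$. The claim follows.

Consider the points $w_p=(f(p),\ldots,f(p+L-1))\in\C^L$, $p\geq q$. Let $Z$ be
one of the finitely many irreducible components of their Zariski closure, and
let $B$ be its coordinate ring. The $w_p$ which lie in $Z$ are dense in $Z$. So
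there is an ultrafilter on $\{p:w_p\in Z\}$ which contains
$\{p:\varphi(w_p)\neq0\}$ for every non-zero $\varphi\in B$. In the
corresponding ultrapower of $\C$, the elements $F(n)=(f(p+n))_p$ form a module
on $\N$, and $\C[F(0),\ldots,F(L-1)]=B$.

As (R) fails, Lemma \ref{poles} shows that every valuation ring containing $B$
contains all $F(n)$. So the $F(n)$ are integral over $B$. By the claim, they are
fixed by every automorphism of an algebraic closure of $\Frac B$ over
$\Frac B$. Hence they lie in the normalization $\tilde B$ of $B$. By the first
assertion of Lemma \ref{poles}, their pole orders are bounded along each
boundary divisor of a normal projective compactification of
$\mathrm{Spec}\,\tilde B$. Therefore the $F(n)$ span a finite dimensional
subspace of $\tilde B$.

For each $w_p\in Z$ choose a point $\tilde w_p$ of $\mathrm{Spec}\,\tilde B$
above it. Then $n\mapsto F(n)(\tilde w_p)$ is a module which begins with $w_p$,
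so $F(n)(\tilde w_p)=f(p+n)$ for all $n$. Doing this for every component, we see
that the sequences $p\mapsto f(p+n)$, $n\geq0$, span a finite dimensional
space.\fin

\begin{lem}\label{exp}
If $f$ satisfies a non-trivial linear recurrence with constant coefficients,
then $a_{ij}=0$ for all large $i$ and $j$.
\end{lem}

\pr Write $a_{ij}=\mu(u^{i-q}(1-u)^{j-q})$. The form $\mu$ vanishes on a
non-zero ideal. So after increasing $q$ we have
$$a_{ij}=\sum_{z\in\Sigma}p_z(i,j)\,z^i(1-z)^j,$$
with non-zero polynomials $p_z$ and a finite set
$\Sigma=1-\Sigma\subset\C\setminus\{0,1\}$. Suppose that $\Sigma$ is not empty.

The first term of (\ref{jac}) is an exponential polynomial in $(i,j,k)$. The
exponential $z_1^iz_2^jz_3^k$ occurs in it exactly when $z_1+z_2+z_3=1$,
$z_1\in\Sigma$ and $z_2/(1-z_1)\in\Sigma$. For $z\in\Sigma$, the triple
$(1-z,\,z(1-z),\,z^2)$ occurs. It must also occur in one of the other two terms.
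So either $z^2\in\Sigma$, or
$$z'=1-z(1-z)\in\Sigma\quad\text{and}\quad z''=z^2/z'\in\Sigma .$$

Take any absolute value on $\mathbb{Q}(\Sigma)$, archimedean or not, and suppose
that $M=\max_{z\in\Sigma}|z|>1$. Among the $z\in\Sigma$ with $|z|=M$, choose one
with $|1-z|$ minimal. Then $z^2\notin\Sigma$, so $z',z''\in\Sigma$, and
$|z'|=|z''|=M$. But $1-z''=(1-z)/z'$, which contradicts minimality.

Thus all absolute values are at most $1$ on $\Sigma$. By Kronecker's theorem
$\Sigma$ consists of roots of unity. As $\Sigma=1-\Sigma$, we get
$\Sigma=\{\zeta,\zeta^{-1}\}$, where $\zeta$ is a primitive sixth root of
unity. Then $z^2\notin\Sigma$ and $z'=0\notin\Sigma$, a contradiction.\fin

Lemmas \ref{lemR}, \ref{recur} and \ref{exp} prove Proposition \ref{hom}.

\section{Deformations with a non-polynomial coefficient}

We return to a true deformation $\fg$ of bounded weight.

\begin{prop}\label{embed}
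If some $h_m$ is not eventually polynomial, then $\fg$ embeds into
$\C((1/s))\partial_s$, with $X\mapsto s^2\partial_s$.
\end{prop}

The proof occupies this section.

\pt{3.1} Let $w$ be the largest $m$ for which $h_m$ is not eventually
polynomial. Put $\varepsilon_i=Y_{i-w}$ for $i\geq w$, and
$a_{ij}=a^{(w)}_{i-w,j-w}$. The finitely many arrays $a^{(m)}$ with $m>w$ vanish
when both indices are large. So for a large $q$ we have
$$[\varepsilon_i,\varepsilon_j]=a_{ij}\varepsilon_{i+j}
+\text{a combination of $X$ and the $\varepsilon_t$, $t<i+j$}
\qquad(i,j\geq q).$$
For $t<q$, the operator $\ad\varepsilon_t$ raises degrees by less than
$q-w+l+2$. We take $q$ so large that this number is at most $2q$. Then the
coefficient of $\varepsilon_{i+j+k}$ in the Jacobi identity is (\ref{jac}).

By Proposition \ref{hom}, (\ref{witt}) holds for $i,j\geq q$ after increasing
$q$. Here $c\neq0$ by the choice of $w$, and we rescale $V$ so that $c=1$. Write
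$$\rho(\varepsilon_i)=\sum_{d\geq d_0}x^{i-d}b_i^{(d)},\qquad
b_{i+1}^{(d)}=\Delta b_i^{(d)} .$$
For $i\geq q$ we have $b_i^{(d)}=0$ if $d<0$, and $f_i:=b_i^{(0)}$ is a rational
function with leading term $(i-2)!\,\theta^{1-i}$.

\pt{3.2} \emph{All $b_i^{(d)}$ lie in $\cR$.} We use induction on $d$. By
{\bf 1.4} it is enough to treat $b=b_q^{(d)}$, and the case $d\leq0$ is clear.
Let $d>0$. Apply $\rho$ to the expression for
$[\varepsilon_q,\varepsilon_{q+1}]$ and take the coefficient of $x^{2q+1-d}$. By
induction, modulo $\cR$,
\begin{align*}
a_{q,q+1}\Delta^{q+1}b\equiv{}& f_q(\theta+q+1-d)\,\Delta b(\theta)
-f_q(\theta)\,\Delta b(\theta+q)\\
&+f_{q+1}(\theta)\,b(\theta+q+1)-f_{q+1}(\theta+q-d)\,b(\theta).
\end{align*}
The shift is $1-\Delta$, so the right hand side equals
$\sum_{t=0}^{q+1}c_t\Delta^tb$ with rational $c_t$. We have
$c_0=O(\theta^{-q-1})$, $c_1=O(\theta^{-q})$, and $c_t=O(\theta^{1-q})$ for
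$t\geq2$. Since $a_{q,q+1}\neq0$, the vector
$(\theta^t\Delta^tb)_{0\leq t\leq q}$ satisfies a system (\ref{reg}) with an
inhomogeneous term in $\cR$. Hence $b\in\cR$.

From now on we replace all coefficients by their expansions. Call a term
\emph{high} if its order exceeds $(1,0)$. By {\bf 1.5}, the series without high
terms form a Lie algebra, which contains $x$.

\pt{3.3} \emph{For each $d$, the expression $x^{i-d}b_i^{(d)}$ has no high term
when $i$ is large.} Otherwise let $d\geq1$ be the least exception. As in the
proof of Lemma \ref{lemR}, for large $i$ its leading term is
$$\kappa_i\,x^{i-d}\theta^{\gamma+d-i}(\log\theta)^e,\qquad
(\gamma,e)>(1,0),\qquad \kappa_{i+1}=(i-\gamma-d)\kappa_i\neq0 .$$
For large $i,j$, compare the terms of order $(\gamma,e)$ in the coefficient of
$x^{i+j-d}$ on both sides of
$[\rho(\varepsilon_i),\rho(\varepsilon_j)]=\rho([\varepsilon_i,\varepsilon_j])$.
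By minimality of $d$, only $a_{ij}b^{(d)}_{i+j}$ contributes on the right, and
only the two brackets of a $b^{(0)}$ with a $b^{(d)}$ contribute on the left.
With $\lambda_i=\kappa_i/(i-2)!$, formula (\ref{poisson}) gives
$$(j-d-\gamma i)\lambda_j-(i-d-\gamma j)\lambda_i=(j-i)\lambda_{i+j}.$$
Now $\lambda_{j+1}/\lambda_j=(j-\gamma-d)/(j-1)$ and
$\mathrm{Re}(\gamma+d)\geq2$, so $\lambda_j\to0$. Divide by $j$ and let
$j\to\infty$. We get $\gamma\lambda_i=0$, a contradiction.

\pt{3.4} \emph{Every high term $x^m\theta^\alpha(\log\theta)^e$ occurring in
$\rho(\fg)$ has $\alpha\in\N$.} Suppose that a coefficient $b$ of some
$\rho(\varepsilon_i)$ contributes a high term with $\alpha\notin\N$. Remove from
$b$ its terms $\theta^n$, $n\in\N$. This does not change $\Delta^kb$ for large
$k$. Let the leading remaining term have exponent $\beta$ and order
$(\gamma,e')$.

If $\beta\notin\N$, then all powers of $\ad x$ preserve this order. If
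$\beta\in\N$, then $e'\geq1$ and $(\gamma,0)>(1,0)$, and large powers of $\ad x$
produce a leading term of order $(\gamma,e'-1)$. In both cases a high term
survives, contrary to {\bf 3.3}.

\pt{3.5} \emph{No high term occurs in $\rho(\fg)$.} It is enough to consider
$\rho(Y_0)$. Suppose it has high terms. Among them choose
$\kappa x^m\theta^\alpha(\log\theta)^e$ with $m$ maximal, and then with maximal
order $(\gamma,e)$.

Consider the coefficient of $x^{i+m}$ in $[\rho(\varepsilon_i),\rho(Y_0)]$ for
large $i$. It involves $b_i^{(d)}$ for a set of $d\geq 0$ which is bounded
independently of $i$. By {\bf 3.3} and the choice of $m$, those with $d>0$
contribute no high term. By (\ref{poisson}), $d=0$ contributes
$$(i-2)!\,\kappa\,(m-\gamma i)\,x^{i+m}\theta^{\alpha-i}(\log\theta)^e .$$
For large $i$ this is a non-zero high term with $\alpha-i\notin\N$, contrary to
{\bf 3.4}.

\pt{3.6} Send $v\in\fg$ to $\sum_mc_m(v)s^{m+1}\partial_s$, where $c_m(v)$ is
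the coefficient of $x^m\theta^{1-m}$ in $\rho(v)$. By {\bf 3.5} and
(\ref{poisson}), this is a homomorphism of Lie algebras, since
$(1-m)n-(1-n)m=n-m$. It maps $X$ to $s^2\partial_s$. For $i\geq q$, the image of
$\varepsilon_i$ has leading term $(i-2)!\,s^{i+1}\partial_s$. So no element of
large degree lies in the kernel. The kernel is stable under $\ad X$ and does not
contain $X$, hence it is zero. This proves Proposition \ref{embed}.

\section{Identifying the deformed algebras}

\pt{4.1} We first prove the converse part of Theorem \ref{main}. In case (B),
$\ad X$ raises the degree on $W/\fsl_2$ by exactly one. So $W/\fsl_2$ is a free
$\C[\ad X]$-module of rank one, and $\fh/\C X$ is a non-zero submodule. Let
$Y_0\in\fh$ represent a generator, with leading term $s^{q+1}\partial_s$,
$q\geq2$. Then $X$ and the $Y_i=(\ad X)^iY_0$ form a basis of $\fh$, and
$\dim W/\fh=q$.

In case (C), the function $1$ and the derivatives $\wp^{(i)}$, $i\geq0$, of the
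Weierstrass function form a basis of the regular functions on
$E\setminus\{0\}$. We take $X=\partial_z$, $Y_i=\wp^{(i)}\partial_z$ and $q=3$.

In both cases the leading terms at the puncture give
\begin{equation}\label{degree}
\deg[Y_i,Y_j]=i+j+q\qquad(i\neq j).
\end{equation}
So the top weight is $q-2$. The component of that weight is (\ref{witt}), with
$c\neq0$, in the basis $\varepsilon_i=Y_{i-q}$.

\pt{4.2} Next we show that there are no other deformations consisting of vector
fields.

\begin{prop}\label{curve}
Let $(K,\partial)$ be a differential field with field of constants $\C$. If a
true deformation $\fg$ of bounded weight embeds into $K\partial$ with
$X\mapsto\partial$, then $\fg$ is of type {\rm (B)} or {\rm (C)}.
\end{prop}

\pr Write $\fg=A\partial$. Then $1\in A\subset K$, and $A/\C$ is a free
$\C[\partial]$-module of rank one. For $a_1,a_2,a_3\in K$, the operator
\begin{equation}\label{standard}
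\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\,\ad(a_{\pi1}\partial)\ad(a_{\pi2}\partial)
\ad(a_{\pi3}\partial)
\end{equation}
is multiplication by $-2$ times the Wronskian of $a_1,a_2,a_3$. Indeed, it is
alternating and involves three derivatives in all, so it is a constant multiple
of the Wronskian. The constant is found from the functions $1,z,z^2$.

Let $R$ be the unital algebra generated by the Wronskians of triples in $A$.
Then $RA\subset A$, $R\subset A$ and $\partial R\subset R$. The Wronskians of
the triples $(1,a,b)$ span an infinite dimensional space, because centralizers
of non-zero elements of $K\partial$ are one dimensional. So $R/\C$ is a non-zero
submodule of $A/\C$. Hence $A/R$ is finite dimensional, $A\subset\Frac R$, and
$R=\C\oplus\C[\partial]g$ for some $g$.

We have $g^2=c+P(\partial)g$, and $\deg P\geq1$ since $g$ is not constant. So
$R$ is a finitely generated algebra. It is then generated by finitely many
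Wronskians. By (\ref{standard}), multiplication by each of them raises degrees
in $\fg$ by a bounded amount. Therefore $R$ has linear growth, and it is the
coordinate ring of an affine curve.

Let $C$ be the smooth projective model of this curve, and let $\tilde R$ be the
normalization of $R$. By Seidenberg's theorem \cite{Sei}, a derivation of a
noetherian domain containing $\mathbb{Q}$ preserves the integral closure. So
$\partial$ preserves $\tilde R$, and also the conductor $\fc$ of $R$.

Let $Q\in C$ be a point at infinity, and let $\nu_Q$ be the order of the vector
field $\partial$ at $Q$. The pole orders at $Q$ of the elements of
$R=\C\oplus\C[\partial]g$ are unbounded. Hence $\nu_Q\leq0$, and for large $j$
the pole order of $\partial^jg$ at $Q$ is $(1-\nu_Q)j+\mathrm{const}$. Put
$D=\sum_Q(1-\nu_Q)Q$. It follows that $R\cap H^0(C,jD)$ has dimension at most
$j+O(1)$. By Riemann--Roch its dimension is $j\deg D+O(1)$. Thus $\deg D=1$.

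So there is a single point $\infty$ at infinity, and $\partial$ is a regular
vector field on $C$ which does not vanish at $\infty$. In particular $C$ has
genus $0$ or $1$.

The fields in $\fg$ are regular outside $\infty$. Indeed, suppose that
$\xi\in\fg$ has order $-k<0$ at a point $Q\neq\infty$. The subspace
$\fc\partial\subset\fg$ contains fields of every large order $n$ at $Q$. Take
$n\not\equiv-k$ modulo $k+1$. Then each application of $\ad\xi$ lowers the order
by exactly $k+1$. This is impossible, since $A/R$ is finite dimensional.

If $C$ has genus $1$, then $\partial$ has no zeros. So the non-zero
$\partial$-stable ideal $\fc$ equals $\tilde R$, and $\fg=\tilde R\partial$.
This is case (C). If $C$ has genus $0$, then $\tilde R=\C[s]$, the algebra $\fg$
has finite codimension in $W$, and $X$ has degree exactly two. Since $\fg/\C X$
is torsion free over $\C[\ad X]$, we have $\fg\cap\fsl_2=\C X$. This is case
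(B).\fin

\pt{4.3} By (\ref{standard}), the ring $R$ and the action of $\fg$ on it depend
only on the abstract Lie algebra $\fg$. So the curve $C$, together with the sets
of orders of the fields of $\fg$ at its points, is an isomorphism invariant. In
particular (B) and (C) exclude each other. Both exclude (A), since $K\partial$
has no abelian subalgebra of dimension two.

\section{Deformations with polynomial coefficients}

\begin{prop}\label{poly}
If every $h_m$ is eventually polynomial, then $\fg$ is of type {\rm (A)}, and
the ideal is $\ker\rho$.
\end{prop}

The proof occupies this section.

\pt{5.1} Let $g_m$ be the polynomial which agrees with $h_m$ for large
arguments. Then, for all $i,j\geq0$,
$$a^{(m)}_{ij}=\Delta^ig_m(j)-\Delta^jg_m(i).$$
Indeed, the difference of the two sides is antisymmetric and satisfies
(\ref{pascal}). Its linear form vanishes on $(1-u)^n\C[u]$ for some $n$, hence
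also on $u^n\C[u]$, hence everywhere.

The series $\rho(v)$ now have polynomial coefficients, so they act on
$\C((1/x))$. The formula above says that
\begin{equation}\label{formula}
[a,b]\equiv\rho(a)b-\rho(b)a\pmod{\C X}\qquad(a,b\in V).
\end{equation}
For $D=\sum x^mp_m\neq0$, let $\delta(D)$ be the largest $m$ with $p_m\neq0$,
and call this $p_m$ the leading coefficient. Put $\ord D=\sup_m(m+\deg p_m)$.
Then $\deg(Db)\leq\deg b+\delta(D)$ and $\delta(D)\leq\ord D$.

In {\bf 5.2}--{\bf 5.4} we assume that $\rho$ is injective, and we derive a
contradiction.

\pt{5.2} \emph{The order of $\rho(Y_0)$ is finite.} Put
$o_j=\delta(\rho(Y_j))$. Then $\ord\rho(Y_0)\leq\sup_jo_j$. We have
$o_{j+1}=o_j+1$ if the leading coefficient of $\rho(Y_j)$ is not constant, and
$o_{j+1}\leq o_j$ otherwise.

Suppose that the $o_j$ are unbounded. Choose $i$ such that $o_i\geq1$ and the
leading coefficient $p$ of $\rho(Y_i)$ is not constant. There are arbitrarily
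large $j$ such that $o_j\geq2$, $o_j\geq o_t$ for all $t\leq j$, and the leading
coefficient of $\rho(Y_j)$ is constant. For large $j$ of this kind,
$\deg[Y_i,Y_j]\leq j+o_i$, while $o_t<o_i+o_j$ for all $t\leq j+o_i$. So
$\rho([Y_i,Y_j])$ has no term in $x^{o_i+o_j}$. But by (\ref{comm}) its
coefficient there is a non-zero multiple of $p(\theta+o_j)-p(\theta)\neq0$. This
is a contradiction.

\pt{5.3} \emph{There is $a\neq0$ in $V$ such that $\C[x]a$ is abelian.} For
$\gamma\in\Z$ let $\fg_\gamma=\{v:\ord\rho(v)\leq\gamma\}$ and
$V_\gamma=V\cap\fg_\gamma$. Then
$[\fg_\gamma,\fg_{\gamma'}]\subset\fg_{\gamma+\gamma'-1}$. Each $V_\gamma$ is a
$\C[x]$-submodule, so it is zero or has finite codimension. By {\bf 5.2},
$V_\gamma=V$ for large $\gamma$. If $\gamma\leq0$ and $V_\gamma=0$, then
applying $\ad X$ shows that $\fg_\gamma=0$.

For $v\in\fg_\gamma$ define $\sigma_\gamma(v)=\sum_nc_nz^n\in\C[[z]]$, where
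$c_n$ is the coefficient of $x^{\gamma-n}\theta^n$ in $\rho(v)$. The kernel of
$\sigma_\gamma$ is $\fg_{\gamma-1}$. If $v,v'\in\fg_\gamma$ have symbols
$\varphi,\psi$, then by (\ref{poisson})
\begin{equation}\label{symbol}
\sigma_{2\gamma-1}([v,v'])=\gamma\,(\varphi'\psi-\varphi\psi').
\end{equation}

\noindent{\bf First case:} $V_{-3}=0$. Let $\gamma$ be minimal with
$V_\gamma\neq0$.

Suppose $\gamma\geq2$. Then the symbols (\ref{symbol}), for $v,v'\in V_\gamma$,
span an infinite dimensional space. This is impossible, because
$\fg_{2\gamma-2}\supset V_\gamma$ has finite codimension.

Suppose $\gamma=1$. Then $\fg_1=\C X\oplus V_1$ is itself a true deformation of
bounded weight. The map $\sigma_1$ embeds it into $\C((z))\partial$, where
$\partial=-d/dz$ is the image of $X$. By Proposition \ref{curve} and
(\ref{degree}), $\deg[a,b]=\deg a+\deg b+\mathrm{const}$ for $a,b\in V_1$ of
different degrees. But (\ref{formula}) gives
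$\deg[a,b]\leq\max(\deg a,\deg b)+1$, a contradiction.

Hence $\gamma\leq0$, and $[V_\gamma,V_\gamma]\subset\fg_{2\gamma-1}=0$.

\smallskip
\noindent{\bf Second case:} $V_{-3}\neq0$. Let $a$ be a non-zero element of
least degree in $V_{-3}$, and write $[a,xa]=cX+b$ with $b\in V$. By
(\ref{formula}), $\deg b\leq\deg a-2$. Also $xb=[X,[a,xa]]\in V_{-3}$. So $b=0$,
and then $c=0$ because $X\notin\fg_{-3}$. Thus $D=\rho(a)$ commutes with
$[x,D]$.

Let $o=\delta(D)$, and let $n$ be the degree of the leading coefficient of $D$,
so that $o+n\leq-3$. If $n\geq1$, then by (\ref{poisson}) the leading term of
$[D,[x,D]]$ is a non-zero multiple of $n(o+1)-(n-1)o=o+n\neq0$. Hence $n=0$, and
$D=c'x^o+\cdots$ with $o\neq0$.

The map $p\mapsto p(\theta+o)-p(\theta)$ is surjective on polynomials. So
successive conjugations by elements $1+x^{-d}p$, $d=1,2,\ldots$, transform $D$
into $c'x^o$. The centralizer of $x^o$ consists of the series with constant
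coefficients. Therefore the centralizer of $D$ is commutative.

Put $D_k=(\ad x)^kD$. If $D_1,\ldots,D_k$ commute with $D$, then
$$[D,D_{k+1}]=[x,[D,D_k]]-[D_1,D_k]=0 .$$
So all $D_k$ commute with each other, and $\C[x]a$ is abelian.

\pt{5.4} For $a$ as in {\bf 5.3}, formula (\ref{formula}) gives
$\rho(a)x^ja=\rho(x^ja)a$. The right hand side has degree at most
$\deg a+\ord\rho(Y_0)$. For large $j$ the left hand side has degree
$j+\deg a+\delta(\rho(a))$. This contradiction shows that $I=\ker\rho$ is not
zero.

\pt{5.5} The ideal $I$ does not contain $X$. So the projection to $V$ identifies
it with a non-zero $\C[x]$-submodule of $V$. Thus $I$ has finite codimension and
$I\cong\C[x]$. Let $v,v'\in I$ have components $a,a'$ in $V$. By
(\ref{formula}), $[v,v']\equiv\rho(v)a'-\rho(v')a=0$ modulo $\C X$. Since
$I\cap\C X=0$, the ideal $I$ is abelian.

Choose a polynomial $P\neq0$ with $P(x)Y_0\in I$. The operator
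$T=\ad Y_0|_I$ satisfies $P(\ad x)T=0$. So it is a sum of generalized
eigenvectors of $\ad x$. Each of these is a translation of $\C[x]$ composed with
an operator killed by a power of $\ad x$, that is, with a differential operator.
This proves Proposition \ref{poly}.

\medskip
Propositions \ref{embed}, \ref{curve} and \ref{poly}, together with {\bf 4.1}
and {\bf 4.3}, prove Theorem \ref{main}.

\section{True deformations in a given weight}

\pt{6.1} In case (B), an affine change of $s$ and a rescaling of $X$ bring $X$
to the form $s^2\partial_s$ or $s(1-s)\partial_s$. In the second case, use the
local coordinates $w_0=s/(1-s)$ at $s=0$ and $w_1=1/w_0$ at $s=1$. Put
$E^k_n=w_k^{n+1}\partial_{w_k}$ for $k=0,1$ and $n\geq-1$. Taylor expansion
embeds $W$ into $\widehat W_0\oplus\widehat W_1$, where $\widehat W_k$ is the
closed span of the $E^k_n$. Under this embedding $\fsl_2$ is spanned by
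$$X=E^0_0-E^1_0,\qquad E^0_1-E^1_{-1},\qquad E^0_{-1}-E^1_1 .$$
Call a pair of cofinite subsets $S_0,S_1\subset\Z_{\geq-1}$ \emph{admissible}
if
\begin{itemize}
\item each $S_k$ contains the sum of any two of its distinct elements,
\item $0\in S_0$ if and only if $0\in S_1$,
\item $-1\in S_k$ implies $1\notin S_{1-k}$.
\end{itemize}
Let $\fh(S_0,S_1)$ consist of the fields in $W$ whose expansion lies in the
closed span of $X$ and the $E^k_n$, $n\in S_k$.

\begin{prop}\label{list}
Up to these changes of $s$ and $X$, the algebras of type {\rm (B)} are
\begin{itemize}
\item[(i)] $\langle s^2\partial_s,\ s^{q+1}\partial_s+cs\partial_s\rangle
+s^{q+2}W$, where $q\geq2$ and $c\in\{0,1\}$;
\item[(ii)] $\fh(S_0,S_1)$, where $(S_0,S_1)$ is admissible.
\end{itemize}
\end{prop}

\pr One checks directly that these are subalgebras of type (B). Conversely, let
$\fh$ be of type (B). By the proof of Proposition \ref{curve}, $\fh$ contains
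$\fc X$ for a non-zero $X$-stable ideal $\fc\subset\C[s]$. So it contains all
fields which vanish to high order at the zeros of $X$.

Let $X=s^2\partial_s$. The image of $\fh$ in $W/\fsl_2$ is a submodule which
contains a monomial, so it is generated by a monomial. Hence we may take
$Y_0=s^{q+1}\partial_s+cs\partial_s+c'\partial_s$. If $c'\neq0$, then brackets
with $Y_0$ show that $s^nW\subset\fh$ implies $s^{n-1}W\subset\fh$. This would
give $\fh=W$. So $c'=0$, and rescaling $s$ gives (i).

Let $X=s(1-s)\partial_s$. Then $\fh=W\cap\widehat\fh$, where the closure
$\widehat\fh$ is an open subalgebra, topologically spanned by eigenvectors of
$\ad X$. The eigenvalue is $n$ on $E^0_n$ and $-n$ on $E^1_n$.

If some element of $\widehat\fh$ involves $E^k_{-1}$, the same descending
induction gives $\widehat W_k\subset\widehat\fh$. If no element involves
$E^0_{-1}$ or $E^1_{-1}$, then each eigenvector in $\widehat\fh$ with non-zero
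eigenvalue is a multiple of a single $E^k_n$. In either case $\widehat\fh$ is
the closed span of $X$ and of the $E^k_n$ which it contains. The three
admissibility conditions follow from closure under brackets, from
$X\in\fh$, and from $\fh\cap\fsl_2=\C X$.\fin

In top weight $0$ the list consists of $L_1$ and three further algebras, in
agreement with the three deformations of $L_1$ found in \cite{Fia2}.

\pt{6.2} {\bf Proof of Theorem \ref{second}.} Assertion (1) is contained in
Theorem \ref{main}.

(2) For fixed $l$, the number of gaps of $S_0$ and $S_1$ is bounded. If $n$ is a
gap of $S_k$, then each pair $\{i,n-i\}$ with $0<i<n/2$ contains a gap. So the
gaps are bounded, and the list in Proposition \ref{list} is finite.

Now take $S_0=\Z_{\geq-1}$, and let $S_1\subset\N$ be a numerical semigroup with
$l+1$ gaps in $\N$. Then $\fh(S_0,S_1)$ has codimension $l+2$, hence top weight
$l$. By {\bf 4.3}, different semigroups give non-isomorphic algebras. As in
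\cite{Zh}, consider the semigroups $\{0,m\}\cup T\cup[2m,\infty)$ with
$T\subset\{m+1,\ldots,2m-1\}$. The number of those with $l+1$ gaps is
$\sum_m\binom{m-1}{l+2-m}=\Phi_{l+2}$.

(3) The vector fields on a smooth irreducible affine curve form a simple Lie
algebra \cite{Jor}. Algebras of type (A) are not simple. In type (B), all fields
vanish at a common point, by Proposition \ref{list}. Those which vanish there to
a given high order form a proper non-zero ideal.

(4) Let $\fg$ be homogeneous of weight $l\geq0$, and put $q=l+2$. If $h_q$ is
not eventually polynomial, then $\fg$ is of type (B) or (C). By {\bf 4.1} its
bracket is (\ref{witt}) for all $i,j\geq q$. This is the subalgebra
$\langle s^2\partial_s\rangle+s^{q+1}W$ of $L_1$.

Otherwise $\rho(Y_0)=x^qg$ for a polynomial $g$, which is non-zero by
{\bf 5.1}. Let $n=\deg g$. Then $\rho(Y_n)$ is a non-zero multiple of
$x^{q+n}$, and $[Y_0,Y_n]\in\C Y_{n+q}\subset\ker\rho$. By (\ref{comm}),
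$g(\theta+q+n)=g(\theta)$, so $g$ is constant. By {\bf 5.1}, the only non-zero
brackets in $V$ are then $[Y_0,Y_j]=-[Y_j,Y_0]=g\,Y_{j+q}$, $j\geq1$. This is
the $2$-family of \cite{FW}.\fin

\end{document}
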